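\documentclass[11pt]{article}
\usepackage[a4paper,totalwidth=15.6cm,totalheight=22.5cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\cL}{{\cal L}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cM}{{\cal M}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\begin{document}

\begin{center}
{\Large\bf Naturalness in the ``non-linear'' MSSM:\\[4pt]
an exact bound and a model with $\Delta\approx 9$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Antoniadis, Babalic and Ghilencea found that the electroweak fine tuning of the
MSSM drops to $\Delta\approx80$ if supersymmetry is broken at a scale $\sqrt f$ of
a few TeV, where the auxiliary field of the goldstino induces a quartic Higgs
coupling. We show that the effect of this coupling on the Higgs mass is itself a
measure of fine tuning. In the decoupling limit, for any $\tan\beta$ and to all
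orders in $1/f$, it is $\delta m_h^2=v^2m_h^4\Delta_F^2/(2\chi f^2)$, where
$\Delta_F$ is the sensitivity of $v^2$ to $f^2$ and $\chi\approx1$. For a gluino
above 2.2 TeV, $m_{soft}^2/f<1/4$ and $\Delta\le80$, the gain in $m_h$ is at most
about 0.5 GeV. We avoid this bound by adding two goldstino operators and no new
fields. One contains the square of the hypercharge current and the other gives
mass to the higgsinos. For $m_h=125$ GeV, a 2.7 TeV gluino, 1.5 TeV stops,
1.4 TeV higgsinos and a cutoff of 10 TeV, we obtain $\Delta\approx9$ at one loop,
with the two-loop gluino logarithms included. The Higgs, stop and gaugino mass
parameters are all varied independently.
\end{abstract}

\section{Introduction}

Spontaneously broken supersymmetry (SUSY) comes with a goldstino, whose couplings
to matter grow as the breaking scale $\sqrt f$ is lowered. If its scalar partner
is heavy, the goldstino is described by a chiral superfield $X$ with $X^2=0$
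\cite{KS}. Coupling $X$ to the minimal supersymmetric standard model (MSSM) gives
the ``non-linear'' MSSM \cite{ADGT}. There the auxiliary field $F$ of $X$ produces
the soft terms, and its exchange produces a new quartic Higgs coupling of order
$m_{soft}^4/f^2$.

Such a coupling raises the Higgs mass without heavy stops, so it may reduce the
fine tuning of the electroweak (EW) scale $v=246$ GeV. The usual measures are
\cite{ft}
\be\label{def}
\Delta_{\gamma^2}=\frac{\partial\ln v^2}{\partial\ln\gamma^2},\qquad
\Delta_m=\max_\gamma|\Delta_{\gamma^2}|,\qquad
\Delta_q=\Big(\sum_\gamma\Delta_{\gamma^2}^2\Big)^{1/2},
\ee
where $\gamma$ runs over the SUSY breaking parameters and the higgsino mass in
the ultraviolet (UV). From a scan of the constrained model, Antoniadis, Babalic
and Ghilencea \cite{ABG} obtained $\Delta_m\approx80$ and $\Delta_q\approx120$ for
$m_h=126$ GeV and $\sqrt f=2.8$ TeV, with no new visible fields.

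The experimental limits have since become stronger. In simplified models they
reach 2.2 to 2.45 TeV for gluinos and about 1.3 TeV for stops \cite{ATLAS,Wang}.
Higgsinos that decay to a light gravitino are excluded up to about 1 TeV
\cite{hino}. The last limit alone gives $2\mu^2/m_h^2\approx130$.

Several ways to lower $\Delta$ are known. Low-scale breaking allows general hard
quartic couplings \cite{hard}. Casas, Espinosa and Hidalgo \cite{CEH} used them to
reach $\Delta\lesssim10$, for soft masses below about 500 GeV. Non-decoupling
D-terms give similar couplings, with new gauge fields \cite{Dterm,CR}. Higgsinos
can be heavy without a tree-level cost \cite{mup}. Using this, Ross,
Schmidt-Hoberg and Staub \cite{RSS} found $\Delta\approx10$ to 20 under the limits
of 2016, holding the ratios of gaugino masses fixed. A later study of four
high-scale MSSM models found minimal values of about 60 or more \cite{vB}.
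Buckley, Monteux and Shih \cite{BMS} showed that a 20 TeV messenger scale allows
$\Delta\le10$ for gluinos up to 2.2 TeV and stops up to 1.5 TeV. They need
$\mu\lesssim300$ GeV and leave unspecified the sector that raises $m_h$.

This work has two results. The first is an exact relation between the goldstino
contribution to $m_h$ and the fine tuning. It gives an analytic lower bound on
$\Delta$ in the model of \cite{ABG}, and shows that $F$ exchange is no longer of
use for naturalness. The second is a model with the same fields that avoids the
bound. It has $\Delta_m\approx9$ and $\Delta_q\approx20$, for masses above all the
limits just quoted and with the cost of raising $m_h$ included. The two operators
that we add are of known types \cite{hard,Martin}, and the benefit of a low cutoff
is also known \cite{CEH,BMS}. What is new, to our knowledge, is the exact relation,
the bound, and the model in which these ingredients are combined.

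Section~2 gives the Lagrangian and Section~3 the Higgs mass. In Section~4 we
derive the exact relation, apply it to the model of \cite{ABG}, and compute
$\Delta_{m,q}$ in the extended model. The loop corrections are derived in the
Appendix.

\section{The Lagrangian}

The model of \cite{ADGT,ABG}, which we call minimal, adds to the supersymmetric
MSSM Lagrangian the terms
\begin{align}
\cL_X&=\int d^4\theta\,X^\dagger X+\Big(\int d^2\theta\,fX+h.c.\Big),\qquad
\cL_1=-\sum_\Phi\frac{m_\Phi^2}{f^2}\int d^4\theta\,X^\dagger X\,
\Phi^\dagger e^V\Phi,\nonumber\\
\cL_2&=\int d^2\theta\,X\Big[-\frac{m_3^2}{f}H_1\!\cdot\!H_2
+\sum_{i=1}^3\frac{M_i}{2f}\,W_i^\alpha W_{i\alpha}+\ldots\Big]+h.c.
\end{align}
Here $\Phi$ runs over the matter and Higgs superfields, and the dots stand for
trilinear terms. The soft masses of $H_{1,2}$ are $m_{1,2}^2$. All parameters are
real, $g_1$ is the hypercharge coupling, and $g^2=g_1^2+g_2^2$.

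In a background without goldstinos $X=\theta\theta F$. With
$a=m_1^2|h_1|^2+m_2^2|h_2|^2$ and $b=m_3^2\,h_1\!\cdot\!h_2$, the off-shell Higgs
potential is
\begin{align}\label{off}
V&=V_0-Z|F|^2-\big[F\,(f-b/f)+h.c.\big],\qquad Z=1-a/f^2,\\
V_0&=\mu^2\big(|h_1|^2+|h_2|^2\big)+\frac{g^2}{8}\big(|h_1|^2-|h_2|^2\big)^2
+\frac{g_2^2}{2}|h_1^\dagger h_2|^2+\frac{g^2}{8}\,\delta\,|h_2|^4,\nonumber
\end{align}
where $\delta$ is the top/stop correction. Eliminating $F$ gives $V=V_0+V_X$, with
\cite{ADGT}
\be\label{VX}
V_X=\frac{|f^2-b|^2}{f^2-a}=f^2+a-b-b^*+\frac{|a-b|^2}{f^2-a}.
\ee
The potential used in \cite{ABG} is obtained by dropping $a$ in the last
denominator.

The extended model has two more terms,
\begin{align}\label{L34}
\cL_3&=-\frac{\hat g^2}{2f^2}\int d^4\theta\,X^\dagger X\,
\Big(\sum_\Phi Y_\Phi\,\Phi^\dagger e^V\Phi\Big)^2,\nonumber\\
\cL_4&=-\frac{\mu'}{2f^2}\int d^4\theta\,X^\dagger X\,
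\nabla^\alpha H_1\!\cdot\!\nabla_\alpha H_2+h.c.,
\end{align}
where $Y_\Phi$ is the hypercharge and $\nabla_\alpha$ is gauge covariant. The
factor $X^\dagger X$ selects the lowest component of whatever it multiplies.
Thus $\cL_3$ replaces $a$ by $a+\hat g^2J^2/2$ in eq.(\ref{VX}), with
$J=\sum_iY_i|\phi_i|^2$ summed over all scalars, and
\be\label{comp}
\cL_3+\cL_4\ \to\ -\tfrac12\,\hat g^2J^2
-\big(\mu'\,\tilde h_1\!\cdot\!\tilde h_2+h.c.\big)+\cO(1/f).
\ee
The first term has the form of a non-decoupling $U(1)$ D-term \cite{Dterm,CR}. The
second is the non-standard higgsino mass of \cite{Martin,mup}. Neither gives a
scalar mass at tree level. In the extended model we set $\mu=0$.

Both models are effective theories, with amplitudes that grow at least as fast as
$m_{soft}^2E^2/f^2$. We define the parameters of the extended model at its cutoff
$\Lambda\gtrsim\sqrt f$. Our bound on the minimal model does not depend on the
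scale at which its parameters are defined.

\section{The Higgs mass}

Write $h_i^0=\varphi_i/\sqrt2$, with $\varphi=v(\cos\beta,\sin\beta)$ in the vacuum.
Since CP is conserved, we can take $F$ real. Regard the coefficients of the
operators ($m_\Phi^2/f^2$, $m_3^2/f$, $M_i/f$, etc.) as independent of $f$. Then
$f$ occurs only in the linear term $fF$, which enters no one-particle irreducible
loop graph. To any loop order the effective potential therefore has the form
\be\label{U}
V(\varphi,F)=U(\varphi,F)-2fF,
\ee
with $U$ independent of $f$. Let subscripts denote derivatives. The vacuum obeys
$U_i=0$ and $U_F=2f$. Define $\chi=-2/U_{FF}$, which equals $1/Z$ for the
potential (\ref{off}). Differentiating $U_F=2f$ gives
\be\label{dF}
\frac{\partial F}{\partial\varphi_i}=\frac{\chi}{2}\,U_{iF},\qquad
\frac{\partial F}{\partial f}=-\chi .
\ee
The CP-even mass matrix, defined by the curvature of the potential once $F$ is
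eliminated, is then
\be\label{M}
\cM^2_{ij}=U_{ij}+\frac{\chi}{2}\,U_{iF}U_{jF}.
\ee
The first term is the mass matrix with $F$ frozen, as in the spurion formalism.
The second is the whole effect of $F$ exchange. If $e$ is the unit eigenvector of
the light Higgs boson,
\be\label{split}
m_h^2=\bar m_h^2+\delta m_h^2,\qquad
\bar m_h^2=e_iU_{ij}e_j,\qquad
\delta m_h^2=\frac{\chi}{2}\,(e_iU_{iF})^2 .
\ee

Let $e=(\cos(\beta+\vartheta),\sin(\beta+\vartheta))$. The angle $\vartheta$ is
$\cO(v^2/m_A^2)$, and by the decoupling limit we mean that it is neglected. In this
limit only the dependence on $x=v^2/2$ at fixed $\beta$ matters. With a prime for
$\partial/\partial x$, one has $V'=0$ and $m_h^2=2xV''$. At fixed $F$ the potential
(\ref{off}) is $V_0$ plus terms at most linear in $x$. Hence in the minimal model
\be\label{mbar}
\bar m_h^2=2xV_0''=m_Z^2\big(\cos^22\beta+\delta\sin^4\beta\big),\qquad
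\delta m_h^2=2xV_X'' .
\ee
We take $\delta$ as in \cite{ABG}:
\be\label{delta}
\delta=\frac{3h_t^4}{g^2\pi^2}\Big[\ell+\frac{X_t}{4}
+\frac{3h_t^2-16g_3^2}{32\pi^2}\,(X_t+2\ell)\,\ell\Big],\qquad
\ell=\ln\frac{M_{\tilde t}}{m_t}.
\ee
Here $X_t=2u(1-u/12)$, and $u$ is the square of the stop mixing parameter in units
of the stop mass $M_{\tilde t}$.

In the extended model the new quartic coupling is already present at fixed $F$, so
it belongs to $\bar m_h^2$:
\be\label{mhext}
m_h^2=m_Z^2\big(\cos^22\beta+\delta\sin^4\beta\big)
+\tfrac14\,\hat g^2v^2\cos^22\beta+\cO(1/f^2).
\ee

\section{The electroweak fine tuning}

\subsection{General results}

Differentiate $U_i=0$ with respect to $f$, at fixed operator coefficients. By
eqs.(\ref{dF}) and (\ref{M}),
\be
\cM^2_{ij}\,\frac{d\varphi_j}{df}=\chi\,U_{iF}.
\ee
The vector that corrects the mass matrix is thus the one that moves the vacuum
when $f$ changes. Contracting with $e$ gives
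$e_iU_{iF}=m_h^2\,e_i(d\varphi_i/df)/\chi$. Define
\be
\Delta_F=\frac{d\ln v^2}{d\ln f^2},\qquad\text{so that}\qquad
f\,e_i\frac{d\varphi_i}{df}
=v\Big(\Delta_F\cos\vartheta+f\frac{d\beta}{df}\sin\vartheta\Big).
\ee
Substituting in eq.(\ref{split}) we find
\be\label{exact}
\delta m_h^2=\frac{v^2m_h^4}{2\chi f^2}
\Big(\Delta_F\cos\vartheta+f\frac{d\beta}{df}\sin\vartheta\Big)^2
\quad\xrightarrow{\ \vartheta\to0\ }\quad
\frac{v^2m_h^4}{2\chi f^2}\,\Delta_F^2 .
\ee
This is our first result.\footnote{The steps are those that relate $C_P-C_V$ to the
square of the expansion coefficient in thermodynamics.} We used only the form
(\ref{U}), with $U_{FF}\neq0$ and $\det\cM^2\ne0$. The relation therefore holds for
any $\tan\beta$, to all orders in $1/f$ and in the loop expansion of the potential.
Exchange of $F$ raises $m_h$ only to the extent that $v$ is sensitive to the SUSY
breaking scale.

For any other parameter, differentiating the minimum conditions gives
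$\cM^2d\varphi=-d(\nabla V)$, where the variation on the right is at fixed
$\varphi$. Projecting on $e$ in the decoupling limit gives the standard formula
(see \cite{CEH,BMS})
\be\label{master}
\Delta_{\gamma^2}=-N\,\frac{\partial V'}{\partial\ln\gamma^2}\bigg|_{x,\beta},
\qquad N\equiv\frac{2}{m_h^2}.
\ee

\subsection{The minimal ``non-linear'' MSSM}

The scale $f$ is not among the parameters varied in \cite{ABG}, so we express
$\Delta_F$ through those that are. They are the masses $m_0$, $m_{12}$, $\mu_0$ and
the dimensionless $A_t$, $B_0$. At the EW scale $\mu\propto\mu_0$, the masses
$m_{1,2}^2$ are quadratic forms in $(m_0,m_{12})$, and $m_3^2$ is $\mu_0$ times a
linear form. As in \cite{ABG}, we hold $\delta$ and the renormalization group
coefficients in these forms fixed. We work in the decoupling limit.

Let $r=\partial\ln v^2/\partial\ln f^2$ at fixed \emph{soft masses}. By
eq.(\ref{VX}), $V_X$ is homogeneous of degree one in $(x,f^2)$, so
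$\partial V_X'/\partial\ln f^2=-xV_X''$. Eqs.(\ref{master}) and (\ref{mbar}) then
give
\be
r=\delta m_h^2/m_h^2,\qquad 0\le r\le1 .
\ee
Rescaling all masses, including $\sqrt f$, rescales $v$ by the same factor.
Rescaling $f$ at fixed operator coefficients rescales $m_0$ and $m_{12}$ with it
and leaves $\mu_0$, $A_t$, $B_0$ unchanged. These two facts read
\be\label{sums}
\Delta_{m_0^2}+\Delta_{m_{12}^2}+\Delta_{\mu_0^2}+2r=1,\qquad
\Delta_F=\Delta_{m_0^2}+\Delta_{m_{12}^2}+r .
\ee
Hence $\Delta_F=1-r-\Delta_{\mu_0^2}$, and eq.(\ref{exact}) becomes
\be\label{id}
\delta m_h^2=\frac{v^2m_h^4}{2\chi f^2}\,\big(1-r-\Delta_{\mu_0^2}\big)^2 .
\ee
As a check, at large $\tan\beta$ one has $\Delta_{\mu_0^2}=-2\mu^2/m_h^2$. For
$\chi\to1$ this gives $\delta m_h^2=v^2(2\mu^2+\bar m_h^2)^2/(2f^2)$, the limit found
in \cite{ADGT,ABG}.

Since $|\Delta_{\mu_0^2}|\le\Delta_m$, eq.(\ref{id}) implies
\be\label{bound}
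\Delta_m\ \ge\ \frac{f}{v\,m_h^2}\,\sqrt{2\chi\,(m_h^2-\bar m_h^2)}\ -\ 1 .
\ee
Universality was not needed: eq.(\ref{sums}) holds with $m_0,m_{12}$ replaced by any
list of soft masses.\footnote{If $m_3^2$ is taken as an independent parameter,
$\Delta_{\mu_0^2}$ in eq.(\ref{id}) becomes $\Delta_{\mu_0^2}+\Delta_{m_3^2}/2$ and
the bound is weaker by a factor $3/2$.} Under the condition $m_{soft}^2/f<1/4$ of
\cite{ABG} one has $|Z-1|<v^2/(8f)$, so $\chi=1$ within $10^{-3}$ for
$\sqrt f\ge2.8$ TeV.

Consider first the best point of \cite{ABG}, with $\sqrt f=2.8$ TeV, $m_h=126$ GeV
and $\Delta_m=80$. The bound gives $\delta m_h^2<820\ {\rm GeV}^2$. The goldstino
thus supplies at most 3.3 GeV of $m_h$ there, and the tree-level part
$(m_Z^2\cos^22\beta+\delta m_h^2)^{1/2}$ is below 96 GeV. The tree-level masses of
120 to 126 GeV discussed in \cite{ABG} cannot occur at such points.

Next let the gluino be heavier than 2.2 TeV. Then $m_{soft}^2/f<1/4$ requires
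$\sqrt f>4.4$ TeV, and for $m_h=125$ GeV
\be
\delta m_h^2<0.020\,(\Delta_m+1)^2\ {\rm GeV}^2 .
\ee
For $\Delta_m\le80$ the gain in $m_h$ is at most about 0.5 GeV.

\subsection{The extended model}

\subsubsection{The choice of quartic coupling}

By eq.(\ref{exact}), a useful quartic coupling must be present at fixed $F$. Such a
coupling breaks SUSY in a hard way and gives the Higgs a squared mass proportional
to $\Lambda^2$ at one loop. The operator $\cL_3$ is chosen to keep this term small.

Consider any potential $\frac12\sum_A(\phi^\dagger T_A\phi)^2$ with Hermitian,
traceless matrices $T_A$. With a common momentum cutoff and $\kappa=1/(16\pi^2)$, it
generates
\be
\kappa\Lambda^2\sum_i\frac{\partial^2}{\partial\phi_i\partial\phi_i^*}\,
\frac12\sum_A(\phi^\dagger T_A\phi)^2
=\kappa\Lambda^2\sum_A\phi^\dagger T_A^2\,\phi .
\ee
Along the unit vector $n$ of the Higgs field, the quartic coupling is
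$\delta\lambda=\frac12\sum_A(n^\dagger T_An)^2$. The Cauchy--Schwarz inequality
$n^\dagger T_A^2n\ge(n^\dagger T_An)^2$ gives
\be\label{CS}
\delta m^2\ge2\kappa\Lambda^2\,\delta\lambda ,
\ee
with equality exactly when $n$ is an eigenvector of every $T_A$. The choice
$T=\hat gY$ is traceless and saturates (\ref{CS}) along $h_2$. It is therefore
optimal in this class at large $\tan\beta$. An $SU(2)$ D-term, or a plain $|h_2|^4$
term, gives $6\kappa\Lambda^2\delta\lambda$.

\subsubsection{The sensitivities}

Take $\tan\beta\gg1$, $m_A\gg m_h$ and vanishing trilinear terms at $\Lambda$. The
third-generation squarks have independent parameters $m_Q^2$, $m_U^2$, $m_D^2$ at
$\Lambda$. We evaluate the derivatives at a point where their low-scale masses all
equal $M_{\tilde t}$:
\be\label{stop}
m_{Q,U,D}^2=M_{\tilde t}^2-\tfrac{32}{3}\,\kappa g_3^2M_3^2L,\qquad
L=\ln(\Lambda/M_{\tilde t}).
\ee
The remaining sfermions share one mass $m_0$.

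Along the light direction $V=m^2x+\lambda x^2$, where $2\lambda v^2$ is the right
side of eq.(\ref{mhext}) and
\begin{gather}
m^2=\tilde m_1^2\cos^2\beta+\tilde m_2^2\sin^2\beta-\tilde m_3^2\sin2\beta,
\nonumber\\
\tilde m_2^2=m_2^2+\Pi_t+\Pi_\chi+\Pi_Y+\Pi_\Lambda,\qquad
\tilde m_3^2=m_3^2+\Pi_3 .
\end{gather}
The corrections, derived in the Appendix, are
\begin{align}\label{Pi}
\Pi_t&=-6\kappa y_t^2\big[(m_Q^2+m_U^2)L+M_{\tilde t}^2\big]
-64\kappa^2y_t^2g_3^2M_3^2\,(L^2+L),\nonumber\\
\Pi_\chi&=\kappa\sum_{i=1,2}w_i\,P(M_i^2,\mu'^2),\qquad\quad
\Pi_3=\kappa\sum_{i=1,2}w_i\,R(M_i^2,\mu'^2),\nonumber\\
\Pi_Y&=-\frac{\kappa G}{2}\sum_{{\rm scalars}\ j}Y_j\,\psi(m_j^2),\qquad
\Pi_\Lambda=\frac{\zeta}{4}\,\kappa\,\hat g^2\Lambda^2 .
\end{align}
Here $y_t$ is the top Yukawa coupling at the TeV scale, $w_1=g_1^2$, $w_2=3g_2^2$,
$G=g_1^2+\hat g^2$, and
\be
\psi(z)=z\Big(1+\ln\frac{\Lambda^2}{z}\Big),\quad
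P(y,z)=\frac{y\psi(y)-z\psi(z)}{y-z},\quad
R(y,z)=\sqrt{yz}\;\frac{\psi(y)-\psi(z)}{y-z}.
\ee
The number $\zeta$ depends on the physics at $\Lambda$, and a sharp cutoff gives
$\zeta=1$. The term $\Pi_\Lambda$ would vanish in dimensional regularization. We keep
it because it is a physical cost of the hard coupling, as $U(1)$ completions show
\cite{CR}.

At the minimum, $(\cos\beta,\sin\beta)$ is the light eigenvector of the doublet mass
matrix, with eigenvalue $m^2=-m_h^2/2$. This fixes $m_2^2$ and $m_3^2$ through
\be\label{min}
\tilde m_2^2=m_A^2\cos^2\beta-m_h^2/2,\qquad
\tilde m_3^2=m_A^2\sin\beta\cos\beta .
\ee
We now apply eq.(\ref{master}) to $V'=m^2+\lambda v^2$. We drop terms of order
$\cot^2\beta$ times a loop correction, counting $m_2^2$ as of loop size. The result is
\begin{align}\label{sens}
\Delta_{m_1^2}&=-Nm_A^2\Big[\cos^2\beta+\frac{\kappa G}{2}\ln\frac{\Lambda^2}{m_A^2}\Big],
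\qquad\Delta_{m_2^2}=-Nm_2^2,\qquad\Delta_{m_3^2}=Nm_3^2\sin2\beta,\nonumber\\
\Delta_{m_Q^2}&=N\kappa L\,(6y_t^2+G)\,m_Q^2,\qquad
\Delta_{m_U^2}=N\kappa L\,(6y_t^2-2G)\,m_U^2,\nonumber\\
\Delta_{m_D^2}&=N\kappa L\,G\,m_D^2,\qquad
\Delta_{M_3^2}=64N\kappa^2y_t^2g_3^2M_3^2\,(L^2+L),\nonumber\\
\Delta_{\gamma^2}&=-N\kappa\sum_{i=1,2}w_i\,\frac{\partial}{\partial\ln\gamma^2}
\big[P-R\sin2\beta\big](M_i^2,\mu'^2),\qquad\gamma=M_1,M_2,\mu',\nonumber\\
\Delta_{\hat g^2}&=-N\hat g^2\Big[\frac{\zeta\kappa\Lambda^2}{4}
+\frac{\kappa\,\psi(m_A^2)}{2}+\frac{v^2\cos^22\beta}{8}\Big].
\end{align}
At this order $\Delta_{m_0^2}=0$, because the hypercharges of the fields of mass
$m_0$ sum to zero. Every TeV mass in eq.(\ref{sens}) is multiplied by a loop factor
or by $\cot^2\beta$. In contrast to eq.(\ref{bound}), $f$ does not appear.

\subsection{Numerical values}

We evaluate eq.(\ref{sens}) by direct substitution at one point, which gives an
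upper bound on the minimal tuning. We take $m_h=125$ GeV, $\tan\beta=10$ and, in TeV,
\be\label{point}
\begin{gathered}
M_3=2.7,\quad M_1=M_2=1.7,\quad\mu'=1.4,\quad M_{\tilde t}=m_A=1.5,\\
m_0=4,\quad\sqrt f=9,\quad\Lambda=10 .
\end{gathered}
\ee
This point has $m_{soft}^2/f<1/4$. The strengths of the goldstino couplings at the
cutoff, $m_0^2\Lambda^2/f^2$, $\mu'\Lambda^3/f^2$ and $\hat g^2\Lambda^4/f^2$, are all
below $1/2$ for the values of $\hat g$ used here. The new quartic term is
non-negative, and the D-flat Higgs direction is stable since
$\tilde m_1^2+\tilde m_2^2>2\tilde m_3^2$. For the couplings we use rounded values at
3 TeV: $y_t^2=2/3$, $g_3^2=1$, $g_2^2=0.40$, $g_1^2=0.13$.

The Higgs mass fixes $\hat g$. In eq.(\ref{delta}) we use the values at the top mass,
$h_t=0.94$, $m_t=163$ GeV, $g_3^2=1.36$, $g^2=0.55$, and $X_t=0$. They give
$\delta=0.70$, so the MSSM part of eq.(\ref{mhext}) is $(117\ {\rm GeV})^2$ and
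$\hat g^2=0.13$. Eq.(\ref{delta}) may overestimate this part by several GeV. We
therefore allow $0.13\le\hat g^2\le0.30$, which covers an MSSM part between 117 and
106 GeV. For $\zeta=1$ the sensitivities $\Delta_{\gamma^2}$ are

\begin{center}
\small
\begin{tabular}{c|ccccccccccc}
$\gamma^2$&$M_3^2$&$m_Q^2$&$m_U^2$&$m_D^2$&$m_3^2$&$m_1^2$&$m_2^2$&$\mu'^2$&$M_2^2$&$M_1^2$&$\hat g^2$\\
\hline
$\hat g^2=0.13$&8.8&8.6&7.0&0.5&3.8&$-3.8$&$-8.3$&$-6.2$&$-8.3$&$-0.9$&$-3.3$\\
$\hat g^2=0.30$&8.8&9.0&6.4&0.9&3.8&$-4.3$&$-4.1$&$-6.2$&$-8.3$&$-0.9$&$-7.7$
\end{tabular}
\end{center}

\noindent
Each entry is an affine function of $\hat g^2$, so $\Delta_m$ and $\Delta_q$ are
largest at the ends of the range. Over the whole range
\be\label{result}
\Delta_m\approx9,\qquad\Delta_q\approx20 .
\ee
This is our second result. The corresponding values in \cite{ABG} are 80 and 120.

The entries are also affine in $\zeta$, and evaluating them at $\zeta=0$ and
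$\zeta=2$ shows that $\Delta_m<14$ in between. Nor does the improvement come from
splitting the tuning among many parameters. The positive entries of the table sum
to 29 and the negative ones to at most 32 in modulus. So $\Delta_m\le32$ if any
groups of the $\gamma^2$ are made proportional to each other. As in \cite{ABG}, we
do not vary measured couplings; varying $y_t^2$ would give about
$N|\Pi_t|\approx32$. Doubling the cutoff to 20 TeV, with the same low-scale masses and
$\zeta=1$, gives $\Delta_m$ between 15 and 26.

The low cutoff is needed for eq.(\ref{result}), but it is not enough. Without
$\cL_4$, higgsinos of 1.4 TeV give $|\Delta_{\mu^2}|\approx250$. Without $\cL_3$, at
least $1900\ {\rm GeV}^2$ is missing from $m_h^2$. To obtain it from $F$ exchange
requires $|\Delta_F|\gtrsim1300$, by eq.(\ref{exact}). To obtain it from stop mixing
requires $u\gtrsim3.2$, by eq.(\ref{delta}). The sensitivity to the trilinear term is
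then $6N\kappa y_t^2L\,uM_{\tilde t}^2\gtrsim44$ at leading logarithmic order.

The omitted higher orders include top Yukawa terms of relative size
$6\kappa y_t^2L\approx5\%$. They also include the running of $g_3^2M_3^2$, which varies
by about $\pm11\%$ between $M_{\tilde t}$ and $\Lambda$. We estimate an error of 10 to
20\% on each loop term. This can move $\Delta_{m_2^2}$, which is a difference of such
terms, by a few units.

\section{Conclusions}

In the ``non-linear'' MSSM, the shift in $m_h^2$ from exchange of the goldstino
auxiliary field is proportional to the square of a fine-tuning measure,
eq.(\ref{exact}). For the model of \cite{ABG} this gives the bound (\ref{bound}). With
present gluino limits, the mechanism adds no more than about half a GeV to $m_h$
unless $\Delta_m$ exceeds 80.

The same fields allow much less tuning once the two operators of eq.(\ref{L34}) are
included. For $m_h=125$ GeV, a 2.7 TeV gluino, 1.5 TeV stops and 1.4 TeV higgsinos we
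found $\Delta_m\approx9$ and $\Delta_q\approx20$. These are smaller than the values of
\cite{ABG} by factors of about nine and six.

Unlike eq.(\ref{exact}), these numbers come from a fixed-order calculation in an
effective theory with a 10 TeV cutoff and non-universal soft terms. We have not
constructed a hidden sector. It would have to generate $\cL_3$ and $\cL_4$ while
keeping $m_2^2$ no larger than its radiative corrections, and it could bring further
sensitivities. Finally, the spectrum (\ref{point}) lies above the simplified-model
limits quoted in the Introduction, but we have not recast the searches for its full
decay chains.

\section*{Appendix}
\renewcommand{\theequation}{A-\arabic{equation}}
\setcounter{equation}{0}

We derive eq.(\ref{Pi}). Logarithmic divergences are subtracted in the
$\overline{\rm DR}$ scheme at the scale $\Lambda$, so that the Euclidean tadpole is
$\int_p(p^2+z)^{-1}=-\kappa\psi(z)$, with $\int_p=\int d^4p/(2\pi)^4$.

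\medskip\noindent
\emph{Stops and gluino.} The relevant terms of the renormalization group equations
are \cite{MV}
\be
\frac{dm_2^2}{d\ln Q}=6\kappa y_t^2(m_Q^2+m_U^2)+64\kappa^2y_t^2g_3^2M_3^2,\qquad
\frac{dm_{Q,U,D}^2}{d\ln Q}=-\frac{32}{3}\kappa g_3^2M_3^2 .
\ee
Integrating from $\Lambda$ to $Q_0=M_{\tilde t}$ at fixed couplings gives
eq.(\ref{stop}) and the terms of $\Pi_t$ that contain $L$. The stop tadpoles at $Q_0$
add
\be
3\kappa y_t^2\sum_{j=Q,U}m_j^2(Q_0)\Big[\ln\frac{m_j^2(Q_0)}{Q_0^2}-1\Big]
=-6\kappa y_t^2M_{\tilde t}^2 .
\ee
The left side is stationary at $m_j^2(Q_0)=Q_0^2$, so this term does not contribute to
the derivatives in eq.(\ref{sens}). These expressions agree with eqs.(1.5), (1.8) and
the one-loop part of eq.(2.10) of \cite{BMS}.

\medskip\noindent
\emph{Higgsinos and gauginos.} Their loop gives
\be
\Pi_\chi=-\sum_iw_i\int_p\frac{p^2}{(p^2+M_i^2)(p^2+\mu'^2)},\qquad
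\Pi_3=\sum_iw_i\int_p\frac{|M_i\mu'|}{(p^2+M_i^2)(p^2+\mu'^2)},
\ee
with $w_i=4g_i^2C_i$, $C_1=1/4$ and $C_2=3/4$. We chose the sign of $\mu'$ that makes
$\Pi_3$ positive. Partial fractions give $P$ and $R$. As a check, for $\mu'\to\mu$ the
logarithms reproduce the gauge terms in the MSSM running of $m_2^2+\mu^2$ and of
$m_3^2$ \cite{MV}.

\medskip\noindent
\emph{Hypercharge quartic term.} The potential $GJ^2/2$ has two contractions. Closing
one factor of $J$ on itself gives $GY_{h_2}\sum_jY_j\int_p(p^2+m_j^2)^{-1}=\Pi_Y$. It
has no $\Lambda^2$ part since ${\rm Tr}\,Y=0$. At the point (\ref{point}) the sfermions
cancel in the sum, and the heavy doublet leaves $\Pi_Y=\kappa G\psi(m_A^2)/2$. The other
contraction gives $GY_{h_2}^2\kappa\Lambda^2$. Its $g_1^2$ part is cancelled by the gauge
boson and gaugino loops, and its $\hat g^2$ part is $\Pi_\Lambda$.

The remaining one-loop terms in $\tilde m_2^2$, including those with goldstino or $F$
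lines, are proportional to the light doublet mass parameters or to $m_3^4/f^2$. They
are of higher order in our counting. The bottom and tau couplings do not enter
$\tilde m_2^2$ at one loop for $\mu=0$.

\medskip\noindent
\emph{Values at the point} (\ref{point}). In TeV units, $N=128$, $L=1.897$,
$m_{Q,U,D}^2=1.316$, $\sin2\beta=0.198$ and $\psi(m_A^2)=10.79$. The loop functions are
\be
\begin{aligned}
P&=20.43,&\quad \partial P/\partial\ln M_i^2&=9.136,&\quad
\partial P/\partial\ln\mu'^2&=6.448,\\
R&=8.867,& \partial R/\partial\ln M_i^2&=3.090,&
\partial R/\partial\ln\mu'^2&=3.397 .
\end{aligned}
\ee
Then $\Pi_t=-0.2520$, $\Pi_\chi=0.1721$, $\Pi_3=0.0747$, $\Pi_Y=0.0342\,G$ and
$\Pi_\Lambda=0.1583\,\zeta\hat g^2$. Eq.(\ref{min}) gives $m_3^2=0.148$ and
$m_2^2=0.0944-\Pi_Y-\Pi_\Lambda$.

\begin{thebibliography}{99}
\small
\bibitem{KS} M.~Ro\v cek, Phys. Rev. Lett. 41 (1978) 451;
Z.~Komargodski, N.~Seiberg, arXiv:0907.2441.
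\bibitem{ADGT} I.~Antoniadis, E.~Dudas, D.~M.~Ghilencea, P.~Tziveloglou,
arXiv:1006.1662.
\bibitem{ft} J.~Ellis, K.~Enqvist, D.~V.~Nanopoulos, F.~Zwirner, Mod. Phys. Lett. A1
(1986) 57; R.~Barbieri, G.~F.~Giudice, Nucl. Phys. B306 (1988) 63.
\bibitem{ABG} I.~Antoniadis, E.~M.~Babalic, D.~M.~Ghilencea, arXiv:1405.4314.
\bibitem{ATLAS} ATLAS Collaboration, arXiv:2403.02455.
\bibitem{Wang} X.~Wang, J.~M.~Yang, Y.~Yue, Y.~Zhang, arXiv:2610.16156.
\bibitem{hino} CMS Collaboration, arXiv:2201.04206;
ATLAS Collaboration, arXiv:2401.14922.
\bibitem{hard} N.~Polonsky, S.~Su, hep-ph/0010113;
A.~Brignole, J.~A.~Casas, J.~R.~Espinosa, I.~Navarro, hep-ph/0301121.
\bibitem{CEH} J.~A.~Casas, J.~R.~Espinosa, I.~Hidalgo, hep-ph/0310137.
\bibitem{Dterm} P.~Batra, A.~Delgado, D.~E.~Kaplan, T.~M.~P.~Tait, hep-ph/0309149;
A.~Maloney, A.~Pierce, J.~G.~Wacker, hep-ph/0409127.
\bibitem{CR} C.~Cheung, H.~L.~Roberts, arXiv:1207.0234.
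\bibitem{mup} T.~Cohen, J.~Kearney, M.~A.~Luty, arXiv:1501.01962;
A.~E.~Nelson, T.~S.~Roy, arXiv:1501.03251;
G.~G.~Ross, K.~Schmidt-Hoberg, F.~Staub, arXiv:1603.09347.
\bibitem{RSS} G.~G.~Ross, K.~Schmidt-Hoberg, F.~Staub, arXiv:1701.03480.
\bibitem{vB} M.~van Beekveld, S.~Caron, R.~Ruiz de Austri, arXiv:1906.10706.
\bibitem{BMS} M.~R.~Buckley, A.~Monteux, D.~Shih, arXiv:1611.05873.
\bibitem{Martin} S.~P.~Martin, hep-ph/9907550.
\bibitem{MV} S.~P.~Martin, M.~T.~Vaughn, hep-ph/9311340.
\end{thebibliography}

\end{document}
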